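# The sharp threshold for multiple change-point detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a piecewise constant sequence of length $n$ in standard Gaussian noise, with at most $\bar K$ change-points, spacing at least $r$ and jumps at least $\Delta$. The smallest value of $\Delta^2r$ at which the number of change-points can be recovered has been known up to a multiplicative constant. We determine this constant. As $N=n/r\to\infty$, the threshold is

$$\Delta^2r=(1+o(1))\max\Big\{2\big(\sqrt{\log N}+\sqrt{\log\bar K}\big)^2,\ 16\log\bar K\Big\}.$$

We also find the sharp threshold in terms of the energies of the change-points. Both are attained by one quasi-linear time procedure built from local homogeneity tests. It needs no knowledge of $\bar K$, $r$ or $\Delta$ when $\log N\gg\log\log n$, and for every signal it overestimates the number of change-points with probability at most a prescribed level.

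## 1 Introduction

Counting the jumps of a noisy step function is a basic model selection problem, studied at least since Yao [20]. Many procedures are consistent once the product of the spacing and the squared jump is large compared with a logarithm [7, 8, 18, 19], and this order cannot be improved. For the neighbouring problems of detecting one bump [1, 4, 6] and of selecting the support of a sparse vector [2, 11], the exact constant in front of the logarithm is known. For a growing number of change-points, the available upper and lower bounds differ by a constant factor.

In this work we close that gap. We start from the idea of Pilliat, Carpentier and Verzelen [14], who reduce segmentation to a multiscale family of local homogeneity tests and turn the error control of the tests into guarantees on the estimator by a deterministic argument. We give a version of this reduction that loses nothing at first order.

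### 1.1 Setting

Intervals $[a,b)$ are sets of integers. We observe

$$y_t=\theta_t+\varepsilon_t,\qquad t\in[0,n),$$

where the $\varepsilon_t$ are independent $\mathcal N(0,1)$ variables. The change-points of $\theta$ are $\tau_1<\dots<\tau_K$, and we set $\tau_0=0$ and $\tau_{K+1}=n$. Thus $\theta$ is constant on each *segment* $[\tau_k,\tau_{k+1})$, whose length is denoted $\ell_k$.

Write $H(a,b)=ab/(a+b)$. The *height*, *length* and *energy* of $\tau_k$ are

$$\Delta_k=|\theta_{\tau_k}-\theta_{\tau_k-1}|,\qquad r_k=\min(\ell_{k-1},\ell_k),\qquad E_k=\Delta_k^2H(\ell_{k-1},\ell_k).$$

The energy is the squared error made by merging the two segments adjacent to $\tau_k$.

Given an integer $r\ge1$, let $N=n/r$ and $2\le\bar K\le N-1$. We consider two classes of signals with $K\le\bar K$ and all segments of length at least $r$:

- in $\Theta(\bar K,r,\Delta)$, all heights are at least $\Delta$;
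- in $\Theta'(\bar K,r,E)$, all energies are at least $E$.

#### 1.1.1 Guarantees

We ask two things of an estimator $\hat\tau=(\hat\tau_1,\dots,\hat\tau_{\hat K})$. First, $\hat K\le K$ should hold with high probability for every $\theta$. Second, each *significant* change-point should be **matched** with its own nearby estimated point. As in [14, 18], nothing is assumed about the other change-points. If all of them are significant, the two properties give $\hat K=K$.

#### 1.1.2 Our contribution

Define

$$\psi(\bar K,N)=\max\Big\{\sqrt{2\log N}+\sqrt{2\log\bar K},\ 4\sqrt{\log\bar K}\Big\}.\tag{1}$$

Let $N\to\infty$ and fix $\epsilon>0$. We show that $K$ can be consistently recovered on $\Theta(\bar K,r,\Delta)$ if $\Delta\sqrt r\ge(1+\epsilon)\psi$, and that it cannot if $\Delta\sqrt r\le(1-\epsilon)\psi$. For $\bar K=N^\beta$, the critical value is

$$\frac{\Delta^2r}{\log N}=\begin{cases}2(1+\sqrt\beta)^2&\text{if }\beta\le\beta^*,\\[2pt] 16\beta&\text{if }\beta\ge\beta^*,\end{cases}\qquad \beta^*=\frac1{9-4\sqrt2}\approx0.299 .$$

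Below $\beta^*$, the obstacle is finding short bumps inside long segments. Above $\beta^*$, it is deciding whether short segments should be split in two. Without a restriction on the number of change-points, the threshold is $\Delta^2r=16\log(n/r)$.

On $\Theta'(\bar K,r,E)$, the threshold is $\sqrt E=\sqrt{2\log N}+\sqrt{2\log\bar K}$.

#### 1.1.3 From local tests to sharp constants

The guarantee of [14] uses windows of radius about $r_k/4$, so that windows of different change-points do not interfere. Such windows hold only a fraction of the energy. We keep the multiscale grid, the scale-dependent Bonferroni correction and the deterministic analysis of [14], and we change the aggregation in two ways.

1. **Pooling.** If one candidate point stands for two true change-points, their evidence is divided between its left and right sides. We show that the two parts add up to a full energy, and we test their sum.
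2. **Calibration at the candidates.** Up to logarithmic factors, only $K$ windows lie next to a candidate point. We therefore test them at multiplicity $K$ rather than $n/r$.

#### 1.1.4 Related work

Frick, Munk and Sieling [7] prove consistency of SMUCE when $\Delta^2r$ exceeds an explicit multiple of $\log(n/r)$, which does not match the lower bound. Wang, Yu and Rinaldo [19] locate the threshold up to a slowly diverging factor. Verzelen et al. [18] obtain conditions on the individual energies that are optimal up to constants, and [14] extends these to high dimension. Chan and Chen [3] analyse a bottom-up method with tightly calibrated tests, for bounded $K$. We know of no earlier determination of the minimax constant when $K$ grows.

Exact constants are known in other formulations. Jeng, Cai and Li [10] identify sparse segments above a known baseline. Ke, Jin and Fan [12] derive a phase diagram for the Hamming error when change-points occur independently at each position and must be found exactly. Their model has random locations and no spacing parameter. The first term of (1) is the analogue of the support recovery boundary in [2, 11].

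Several ingredients of our procedure are borrowed. Choosing the simplest fit that passes all local tests goes back to Davies and Kovac [5] and to [7]; see also [17]. Thresholds that depend on the candidate segmentation appear in [13]. Scale-dependent calibration is due to Dümbgen and Spokoiny [6], and sparse systems of intervals like ours are used in [1, 15].

## 2 Aggregating pooled local tests on a grid

### 2.1 Grid and local statistics

Fix a power of two $M\ge32$. The *default* choice is the smallest one with $M\ge2\log_2n$.

An interval $B\subset[0,n)$ has *scale* $i$ if $2^i\le|B|<2^{i+1}$. It is a *block* if $|B|\ge n2^{-M}$ and both its endpoints are multiples of $g_i=\max(1,2^i/M)$. A block $B=[a,b)$ is *attached* to a point $u$ if the distance from $u$ to $[a,b]$ is at most $4M|B|$.

A *probe* $\Pi$ is a set of two, three or four disjoint blocks. A probe with two blocks is a *pair*. We write $r(\Pi)$ for the length of a shortest block of $\Pi$. A probe is attached to $u$ if all its blocks are. It is *local* if it is attached to the left endpoint of one of its shortest blocks.

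With $\bar y_B$ the mean of $y$ on $B$, the homogeneity statistic of $\Pi$ is defined by

$$S_y(\Pi)^2=\min_{c\in\mathbb R}\sum_{B\in\Pi}|B|(\bar y_B-c)^2 .$$

For a pair, this is the squared CUSUM statistic $H(|B|,|B'|)(\bar y_B-\bar y_{B'})^2$.

### 2.2 From the local tests to a segmentation

Let $q:[1,\infty)\to(0,\infty)$ be nondecreasing. We think of $q(m)$ as a critical value for $m$ simultaneous tests.

A *candidate* $\tau'\subset\{1,\dots,n-1\}$ cuts $[0,n)$ into *pieces*. Its *endpoints* are the elements of $\tau'\cup\{0,n\}$. For an endpoint $u$, let $L_u$ be the largest value of $S_y(\Pi)$ over pairs $\Pi$ that are attached to $u$ and contained in the piece ending at $u$. Define $R_u$ likewise with the piece starting at $u$. An empty maximum is zero.

The candidate is *$\kappa$-accepted* if it passes two families of tests.

- **(T1)** Every local probe $\Pi$ contained in a piece satisfies $S_y(\Pi)\le q(n/r(\Pi))$.
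- **(T2)** Every endpoint $u$ satisfies $L_u^2+R_u^2\le q(\kappa)^2$.

> **Algorithm 1.** For $\kappa=2,4,8,\dots$, compute a $\kappa$-accepted candidate with as few points as possible. Stop as soon as it has at most $\kappa-2$ points, and return it as $\hat\tau$.

The algorithm terminates because $\{1,\dots,n-1\}$ is always accepted.

**Computational cost.** Each round is a shortest path problem. With the default $M$, the total cost is $n(\log n)^{O(1)}$; see Section A.6.

### 2.3 General analysis

Let $\mathcal K^*\subset\{1,\dots,K\}$ index the significant change-points, and let $K^*=|\mathcal K^*|$. For each $k\in\mathcal K^*$, choose integers $1\le a_k\le\ell_{k-1}$ and $1\le b_k\le\ell_k$. They specify how far to the left and to the right we look from $\tau_k$. With $\bar r_k=\min(a_k,b_k)$, we require

$$\max(a_k,b_k)\le M\bar r_k,\qquad \bar r_k\ge2Mn2^{-M}.\tag{2}$$

The second condition always holds for the default $M$.

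The following lemma explains why (T2) pools two sides. For a candidate $\tau'$, put

$$d_k(u)=\max\Big\{\frac{\tau_k-u}{a_k},\frac{u-\tau_k}{b_k}\Big\},\qquad \xi_k=\min_{u\in\tau'}d_k(u),$$

and let $u_k$ be a minimizer. If $\tau'$ is empty, set $\xi_k=\infty$.

**Lemma 1.** *At least one of the following holds.*

- *(a) $\xi_k\ge1$ for some $k\in\mathcal K^*$.*
- *(b) For some $k,k+1\in\mathcal K^*$, we have $u_k=u_{k+1}\in(\tau_k,\tau_{k+1})$, both $\xi_k$ and $\xi_{k+1}$ are less than $1$, and $\xi_k+\xi_{k+1}\ge1$.*
- *(c) The points $(u_k)_{k\in\mathcal K^*}$ are strictly increasing, and $\tau_k-a_k<u_k<\tau_k+b_k$.*

Since $H$ is homogeneous, the piece containing $\tau_k$ retains a fraction $\xi_k\wedge1$ of $\Delta_k^2H(a_k,b_k)$. So unless all significant change-points are matched, a full energy is left in one piece or in two adjacent pieces.

Next we describe the event on which the tests behave well. For a family $\Pi$ of disjoint blocks, let $\chi(\Pi)^2=\sum_{B\in\Pi}|B|\bar\varepsilon_B^{\,2}$. The event $\mathcal A$ is the conjunction of three properties.

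- **(A1)** $\chi(\Pi)\le q(n/r(\Pi))$ for every local probe $\Pi$.
- **(A2)** $\chi(\Pi)\le q(K+2)$ for every probe attached to one of $\tau_0,\dots,\tau_{K+1}$.
- **(A3)** $\chi(\Pi)\le q(K^*)$ for every $k\in\mathcal K^*$ and every probe each of whose blocks is attached to $\tau_k$ or to $\tau_{k+1}$.

Finally, let $W_k=[\tau_k-M\bar r_k,\tau_k+M\bar r_k)$. Let $D_k$ be the largest value of $\min_c\sum_{t\in J}(\theta_t-c)^2$ over intervals $J\subset W_k\cap[0,n)$ that meet at most four segments, each in at least $\bar r_k$ points.

**Theorem 1.** *Assume that every $k\in\mathcal K^*$ satisfies (2) and the two conditions*

$$(1-3/M)\,\Delta_k^2H(a_k,b_k)>[q(2K+4)+q(K^*)]^2,\tag{3}$$

$$W_k\not\subset[0,n)\quad\text{or}\quad(1-2/M)\,D_k>[q(2n/\bar r_k)+q(K^*)]^2.\tag{4}$$

*Then, on $\mathcal A$, the output of Algorithm 1 has the following properties.*

- ***No overestimation:** $\hat K\le K$.*
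- ***Matching:** $\hat\tau$ contains strictly increasing points $(u_k)_{k\in\mathcal K^*}$ with $\tau_k-a_k<u_k<\tau_k+b_k$.*

*In particular, if $K^*=K$, then $\hat K=K$ and $\hat\tau_k=u_k$ for all $k$.*

The theorem is deterministic. Taking $\mathcal K^*=\emptyset$ shows that the first conclusion requires no assumption on $\theta$.

## 3 Gaussian change-point detection

### 3.1 Calibration

Fix $\delta\in(0,1)$ and take

$$q(m)=2+\sqrt{2\log(mM^{21}/\delta)}.\tag{5}$$

**Proposition 1.** *For every $\theta$ and every $\mathcal K^*$, we have $\mathbb P(\mathcal A)\ge1-\delta$.*

### 3.2 Consequences

Below, $c_0$ is a numerical constant. The first corollary gives a condition on each change-point separately.

**Corollary 1.** *Suppose that every $k\in\mathcal K^*$ satisfies $M\ge2\log_2(K\vee n/r_k)$ and*

$$\sqrt{E_k}\ge\sqrt{2\log(K\vee n/r_k)}+\sqrt{2\log K^*}+c_0\sqrt{\log(M/\delta)}.$$

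*Then, with probability at least $1-\delta$, we have $\hat K\le K$ and the change-points indexed by $\mathcal K^*$ are matched with distinct estimated points $u_k\in(\tau_{k-1},\tau_{k+1})$.*

The second treats the usual spacing and height assumption.

**Corollary 2.** *Suppose that $M\ge2\log_2N$ and*

$$\Delta\sqrt r\ge\psi(\bar K,N)+c_0\sqrt{\log(M/\delta)}.$$

*Then, for every $\theta\in\Theta(\bar K,r,\Delta)$, with probability at least $1-\delta$,*

$$\hat K=K\qquad\text{and}\qquad|\hat\tau_k-\tau_k|<r\quad\text{for all }k.$$

For $r=1$, this is exact recovery of the set of change-points.

Take $\delta=1/M$. With the smallest admissible $M$, the remainder term is $O(\sqrt{\log\log N})$, which is $o(\psi)$ whenever $N\to\infty$. With the default $M$, it is $O(\sqrt{\log\log n})$ and the procedure depends only on $n$. The same remarks apply to Corollary 1 with $K^*=K$ on the class $\Theta'(\bar K,r,E)$, since there $K\vee n/r_k\le N$.

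## 4 Minimax lower bound

The leading terms of both corollaries cannot be reduced, even if $\bar K$, $r$ and $\Delta$ or $E$ are known.

**Theorem 2.** *Fix $\epsilon\in(0,1)$, and let $N\to\infty$ with $2\le\bar K\le N-1$. Let $\mathcal P$ be either*

- *the class $\Theta(\bar K,r,\Delta)$ with $\Delta\sqrt r\le(1-\epsilon)\psi(\bar K,N)$, or*
- *the class $\Theta'(\bar K,r,E)$ with $\sqrt E\le(1-\epsilon)\big(\sqrt{2\log N}+\sqrt{2\log\bar K}\big)$.*

*Then*

$$\inf_{\hat K}\sup_{\theta\in\mathcal P}\mathbb P_\theta(\hat K\ne K)\ge\tfrac12-o(1).$$

*If $\log\bar K/\log N$ is bounded away from zero, the left-hand side tends to one.*

Together with Section 3, this proves the thresholds announced in Section 1.1.2. In the polynomial regime $\bar K=N^\beta$ with $\beta>0$, the minimax error probability passes from one to zero across the threshold.

## 5 Vector-valued and sub-Gaussian observations

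Let now $y_t\in\mathbb R^p$, with Euclidean norms in the definitions of $\Delta_k$, $D_k$, $S_y$ and $\chi$. Assume only that the whole noise array satisfies $\mathbb E\exp\langle v,\varepsilon\rangle\le\exp(\|v\|^2/2)$ for all $v\in\mathbb R^{np}$. Independence is not required.

**Proposition 2.** *Replace the additive constant $2$ in (5) by $2\sqrt p$. Then Corollaries 1 and 2 hold with the remainder $c_0\big(\sqrt p+\sqrt{\log(M/\delta)}\big)$.*

Theorem 2 applies to a single coordinate. For standard Gaussian noise, the thresholds are therefore unchanged when $p=o(\log N)$.

## 6 Discussion

**Locations.** Our guarantee is a one-to-one matching. At the threshold, it places $\hat\tau_k$ within distance $r$ of $\tau_k$. We do not prove the stronger properties used in [14, 18], which compare true and estimated points on half-segments.

**Second-order terms.** We have not optimized $c_0$ or the powers of $M$, and we report no numerical experiments. The result identifies the information limit. A practical implementation would need a smaller family of probes and a calibration by simulation. The second-order term of the threshold remains open.

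**High dimension.** When $p\gtrsim\log N$, the dimension enters the leading term, and the rates of [14] are still known only up to constants. Lemma 1 does not depend on the model, but our calibration is no longer sharp in that regime.

## A Proofs

### A.1 Properties of the grid

**Lemma 2.**

- *(i) Every interval $J\subset[0,n)$ with $|J|\ge2n2^{-M}$ contains a block $J^\circ$ with $|J^\circ|\ge(1-2/M)|J|$.*
- *(ii) Blocks have at most $M+1$ different scales, and at most $M^5$ blocks are attached to any given point.*
- *(iii) At most $2nM^{17}2^{-i}$ local probes have a shortest block of scale $i$.*

*Proof.* (i) Let $i$ be the scale of $J$, and round its endpoints inward to multiples of $g_i$. This removes nothing if $g_i=1$, and less than $2g_i\le2|J|/M$ points otherwise. The resulting interval has length at least $n2^{-M}$ and some scale $i'\le i$. Since $g_{i'}$ divides $g_i$, it is a block.

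(ii) Block lengths lie in $[n2^{-M},n]$, which gives the first claim. A block of scale $i$ has at most $M$ possible lengths. If it is attached to $u$, its left endpoint lies in a fixed interval of length $17M2^i$, which contains at most $18M^2$ multiples of $g_i$. Finally, $18M^3(M+1)\le M^5$.

(iii) There are at most $2nM^22^{-i}$ blocks of scale $i$. By (ii), there are at most $M^{15}$ ways to choose the other blocks. ∎

### A.2 Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* Suppose that (a) fails. Then, for all $k\in\mathcal K^*$,

$$u_k\in(\tau_k-a_k,\tau_k+b_k)\subset(\tau_{k-1},\tau_{k+1}).$$

If (c) also fails, there are $k<k'$ with $u_{k'}\le u_k$. Then $\tau_{k'-1}<u_{k'}\le u_k<\tau_{k+1}$, which forces $k'=k+1$. Both points lie to the right of $\tau_k$ and $u_k$ minimizes $d_k$, so $u_k=u_{k+1}$. Hence

$$\ell_k=\xi_kb_k+\xi_{k+1}a_{k+1}\le(\xi_k+\xi_{k+1})\ell_k,$$

which is (b). ∎

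*Proof of Theorem 1.* We work on $\mathcal A$.

**Step 0: Two inequalities.** The statistic $S_y(\Pi)$ is the norm of the orthogonal projection of $y$ on the zero-sum vectors spanned by the indicators of the blocks of $\Pi$. If the blocks of $\Pi$ and $\Pi'$ are disjoint, the two subspaces are orthogonal. The triangle inequality gives

$$\Big|\sqrt{S_y(\Pi)^2+S_y(\Pi')^2}-\sqrt{S_\theta(\Pi)^2+S_\theta(\Pi')^2}\Big|\le\chi(\Pi\cup\Pi'),\tag{6}$$

and the same holds with $\Pi'$ omitted.

Next, let $J_1,\dots,J_m$ be disjoint intervals, each contained in a segment and of length at least $2n2^{-M}$. By Lemma 2(i),

$$S_\theta(\{J_1^\circ,\dots,J_m^\circ\})^2\ge(1-2/M)\min_c\sum_{t\in J_1\cup\dots\cup J_m}(\theta_t-c)^2.\tag{7}$$

We will also use that $|J^\circ|\ge|J|/2$.

**Step 1: No overestimation.** Let $\kappa_0$ be the smallest power of two with $\kappa_0\ge K+2$, so that $\kappa_0<2K+4$. A probe contained in a segment has $S_\theta=0$. By (6), (A1) and (A2), the true set $\tau$ is $\kappa_0$-accepted. The algorithm therefore stops at some $\kappa\le\kappa_0$.

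If $\kappa=\kappa_0$, then $\hat K\le K$ by minimality. Otherwise $\hat K\le\kappa_0/2-2<K$. In both cases, $\hat\tau$ satisfies (T1), and all its endpoints satisfy

$$L_u^2+R_u^2\le q(2K+4)^2.\tag{8}$$

We apply Lemma 1 to $\hat\tau$. It remains to exclude cases (a) and (b).

**Step 2: A change-point with no nearby estimate.** Suppose that $\xi_k\ge1$. Then $J_1=[\tau_k-a_k,\tau_k)$ and $J_2=[\tau_k,\tau_k+b_k)$ lie in the same piece. Let $u$ be the end of this piece that is closest to $\tau_k$.

Assume first that $|u-\tau_k|\le M\bar r_k$. By (2), the blocks $J_1^\circ$ and $J_2^\circ$ are within distance $2M\bar r_k$ of both $u$ and $\tau_k$. Their lengths are at least $\bar r_k/2$, so they form a pair $\Pi$ attached to both points. By (6), (7), (A3) and (3),

$$S_y(\Pi)\ge\sqrt{(1-2/M)\Delta_k^2H(a_k,b_k)}-q(K^*)>q(2K+4).$$

This contradicts (8).

Assume now that $|u-\tau_k|>M\bar r_k$. Then $W_k$ lies in the piece, so the second alternative of (4) holds. Take an interval $J$ attaining $D_k$, and cut it at the change-points. Since $D_k>0$, this gives two to four intervals, each of length at least $\bar r_k$. Their inner blocks form a probe $\Pi$ with $r(\Pi)\ge\bar r_k/2$.

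As $|W_k|=2M\bar r_k$, the probe $\Pi$ is attached to every point of $W_k$. In particular, it is local and attached to $\tau_k$. By (6), (7), (A3) and (4),

$$S_y(\Pi)\ge\sqrt{(1-2/M)D_k}-q(K^*)>q(2n/\bar r_k)\ge q(n/r(\Pi)).$$

This contradicts (T1).

**Step 3: Two change-points sharing an estimate.** Suppose that (b) holds, and write

$$u=\tau_k+\xi_kb_k=\tau_{k+1}-\xi_{k+1}a_{k+1}.$$

Consider $J_1=[\tau_k-\lceil\xi_ka_k\rceil,\tau_k)$ and $J_2=[\tau_k,u)$. They lie in the two segments adjacent to $\tau_k$. Since $\hat\tau$ consists of integers and avoids $(\tau_k-\xi_ka_k,u)$, they also lie in the piece ending at $u$.

If $\xi_k\ge1/M$, both intervals have length at least $\bar r_k/M\ge2n2^{-M}$. We may then form the pair $\Pi=\{J_1^\circ,J_2^\circ\}$. By (2), $|J_2|\le M|J_1|$, so $\Pi$ is attached to $u$. It is also attached to $\tau_k$. By (7) and the homogeneity of $H$,

$$S_\theta(\Pi)^2\ge(1-2/M)\,\xi_k\,\Delta_k^2H(a_k,b_k).$$

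Symmetrically, if $\xi_{k+1}\ge1/M$, the piece starting at $u$ contains a pair $\Pi'$ attached to $u$ and to $\tau_{k+1}$, with

$$S_\theta(\Pi')^2\ge(1-2/M)\,\xi_{k+1}\,\Delta_{k+1}^2H(a_{k+1},b_{k+1}).$$

Since $\xi_k+\xi_{k+1}\ge1$, at most one of the two pairs is missing, and the fractions of those that exist add up to at least $1-1/M$. We omit the missing pair, if any. As $(1-1/M)(1-2/M)\ge1-3/M$, condition (3) gives

$$\sqrt{S_\theta(\Pi)^2+S_\theta(\Pi')^2}>q(2K+4)+q(K^*).$$

Property (A3) applies to $\Pi\cup\Pi'$. By (6), we get $L_u^2+R_u^2>q(2K+4)^2$, which contradicts (8).

Hence (c) holds, and the theorem follows. ∎

### A.3 Proof of Proposition 1

For a fixed probe, $\chi(\Pi)$ is the norm of a standard Gaussian vector of dimension at most four. Gaussian concentration gives $\mathbb P(\chi(\Pi)>2+\sqrt{2x})\le e^{-x}$. Therefore

$$\mathbb P\big(\chi(\Pi)>q(m)\big)\le\frac{\delta}{mM^{21}}.\tag{9}$$

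By Lemma 2, (A1) fails with probability at most

$$\sum_i2nM^{17}2^{-i}\cdot\frac{2^{i+1}\delta}{nM^{21}}\le\frac{4(M+1)\delta}{M^4}.$$

Properties (A2) and (A3) involve at most $(K+2)M^{20}$ and $K^*(2M^5)^4$ probes. They fail with probability at most $\delta/M$ and $16\delta/M$ respectively. Since $M\ge32$, the three bounds sum to less than $\delta$. ∎

### A.4 Proofs of Corollaries 1 and 2 and of Proposition 2

Suppose that $m\ge1$ and $M\ge2\log_2m$. Since $2^{M/2}\ge2M$, we have $2Mm2^{-M}\le1$. Moreover, for a numerical constant $c$,

$$(1-6/M)^{-1/2}q(6m)\le\sqrt{2\log m}+c\sqrt{\log(M/\delta)},\tag{10}$$

because the prefactor is at most $1+6/M$ and $\log m\le M$. We also note that $2K+4\le6K$ for $K\ge1$. In each proof, it suffices to check (2), (3) and (4).

*Proof of Corollary 1.* Take $a_k=\min(\ell_{k-1},Mr_k)$ and $b_k=\min(\ell_k,Mr_k)$. Then $\bar r_k=r_k$ and (2) holds. Using $J=[\tau_k-a_k,\tau_k+b_k)$ in the definition of $D_k$, we obtain

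$$D_k\ge\Delta_k^2H(a_k,b_k)\ge(1-1/M)E_k.$$

By (10), conditions (3) and (4) hold when $c_0$ is large enough. ∎

*Proof of Corollary 2.* The case $K=0$ follows from $\hat K\le K$. Otherwise take $K^*=K$ and $a_k=b_k=r$. Then (2) holds, and $\Delta_k^2H(r,r)\ge\Delta^2r/2$. By (10), condition (3) follows from

$$\Delta\sqrt r\ge4\sqrt{\log\bar K}+c_0\sqrt{\log(M/\delta)}.$$

For (4), assume that $W_k\subset[0,n)$. We claim that $D_k\ge(1-4/M)\Delta^2r$. There are three cases.

- If $\ell_k\ge Mr/4$, take $J=[\tau_k-r,\tau_k+Mr/4)$. It gives $D_k\ge\Delta^2H(r,Mr/4)\ge(1-4/M)\Delta^2r$.
- If $\ell_k<Mr/4$, then $\tau_{k+1}<n$ is a change-point. If moreover $\ell_{k+1}\ge Mr/4$, the same choice around $\tau_{k+1}$ gives the same bound.
- If both lengths are less than $Mr/4$, then $\tau_{k+2}$ is a change-point as well. Take $J=[\tau_k-r,\tau_{k+2}+r)$. It meets four segments and contains the disjoint intervals $[\tau_k-r,\tau_k+r)$ and $[\tau_{k+2}-r,\tau_{k+2}+r)$. Each contributes at least $\Delta^2r/2$.

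In all three cases $J\subset W_k$, which proves the claim. By (10), condition (4) follows from

$$\Delta\sqrt r\ge\sqrt{2\log N}+\sqrt{2\log\bar K}+c_0\sqrt{\log(M/\delta)}.\qquad∎$$

*Proof of Proposition 2.* The deterministic arguments hold for Euclidean norms. We use Theorem 2.1 of [9]: under our assumption on $\varepsilon$, an orthogonal projection $P$ of rank $d$ satisfies

$$\mathbb P\big(\|P\varepsilon\|^2>d+2\sqrt{dx}+2x\big)\le e^{-x}.$$

With $d\le4p$, this gives (9) for the modified $q$. The right-hand side of (10) increases by at most $3\sqrt p$, and the rest is unchanged. ∎

### A.5 Proof of Theorem 2

We reduce the problem to counting the nonzero coordinates of a sparse vector. The proof of the next lemma follows standard lines.

**Lemma 3.** *Fix $c\in(0,1)$, and let $m\to\infty$ with $1\le k\le m$. Suppose that we observe independent $Z_i\sim\mathcal N(\nu\eta_i,1)$ for $i\le m$, where $\eta\in\{0,1\}^m$ and $|\eta|=\sum_i\eta_i\le k$. For large $m$, one can choose*

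$$\nu\ge(1-c)\big(\sqrt{2\log m}+\sqrt{2\log k}\big)$$

*so that every estimator of $|\eta|$, possibly randomized, has maximal error probability at least $1/2-o(1)$. If $\log k/\log m$ is bounded away from zero, this probability tends to one.*

*Proof.* By passing to subsequences, it suffices to treat two cases.

**Case 1: $\log k=o(\log m)$.** Let $w=\sqrt{2\log m}$ and $\nu=(1-c/2)w$. We test $\eta=0$ against a uniformly chosen $\eta$ with $|\eta|=1$. The likelihood ratio is $m^{-1}\sum_ie^{\nu Z_i-\nu^2/2}$.

Keep only the terms with $Z_i\le w$. Under the null, this truncated ratio has mean $\Phi(w-\nu)\to1$. Its variance is at most

$$m^{-1}e^{\nu^2}\Phi(w-2\nu)\le e^{-(w-\nu)^2}\to0 .$$

Since the full ratio is larger and has mean one, it tends to one in $L^1$. The two error probabilities of any test thus sum to at least $1-o(1)$.

**Case 2: $\log k/\log m$ is bounded away from zero.** Let the $\eta_i$ be independent Bernoulli variables with parameter $p_0=k/(2m)$. By Chebyshev's inequality, $\mathbb P(|\eta|>k)\le2/k\to0$. Set

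$$\Lambda=\log\frac{1-p_0}{p_0},\qquad x=(1-c)\log k,\qquad t=\sqrt{2x+2\Lambda},\qquad\nu=t+\sqrt{2x}.$$

Since $\log(m/k)\le\Lambda\le\log(2m/k)$, the value $\nu$ satisfies the required lower bound, and $\nu\le2\sqrt{2\log(2m)}$.

The identity $t=\nu/2+\Lambda/\nu$ shows that the posterior odds of $\eta_i=1$ are $e^{\nu(Z_i-t)}$. Let $A$ be the number of indices with $Z_i\in[t,t+1/\nu]$. For these indices the odds lie in $[1,e]$. The variable $A$ is binomial and, for large $m$,

$$\mathbb EA\ge\frac{mp_0\,e^{-x}}{\sqrt{2\pi}\,\nu}=\frac{k^c}{2\sqrt{2\pi}\,\nu}\to\infty .$$

Hence $A\to\infty$ in probability.

We now use the Kolmogorov–Rogozin inequality [16]: independent integer-valued variables $X_i$ satisfy

$$\max_s\mathbb P\Big(\sum_iX_i=s\Big)\le C\Big(\sum_i\big[1-\max_s\mathbb P(X_i=s)\big]\Big)^{-1/2}$$

for a numerical constant $C$. Given $Z$, the $\eta_i$ are independent, so every value of $|\eta|$ has posterior probability at most $C'/\sqrt A$. Any estimator is therefore correct with probability $o(1)$ under the prior. Removing the event $|\eta|>k$ concludes the proof. ∎

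We apply the lemma with $c=\epsilon/2$ to two families of signals. In each of them, $\theta=\theta^0+\nu\sum_i\eta_iv_i$, where $\theta^0$ is known and the $v_i$ are orthonormal. The variables $Z_i=\langle y-\theta^0,v_i\rangle$ are then sufficient and follow the model of Lemma 3.

**Family 1: Bumps.** Fix an integer $h\ge1$ such that $(1-\epsilon/2)\sqrt{h/(h+1)}>1-\epsilon$. Let

$$m=\Big\lfloor\frac{N-h}{h+1}\Big\rfloor,\qquad k=\min\big(\lfloor\bar K/2\rfloor,m\big).$$

Let $\theta$ equal $\eta_i\nu/\sqrt r$ on $[i(h+1)r-r,\ i(h+1)r)$ for $i\le m$, and zero elsewhere.

This signal has $K=2|\eta|\le\bar K$ change-points, and all its segments have length at least $r$. Its heights equal $\nu/\sqrt r$, and its energies are at least $\nu^2h/(h+1)$. Since $\log m=\log N+O(1)$ and $\log k=\log\bar K+O(1)$,

$$\nu\ge(1-\epsilon/2-o(1))\big(\sqrt{2\log N}+\sqrt{2\log\bar K}\big).$$

For large $N$, the family is thus contained in $\Theta'(\bar K,r,E)$. It is also contained in $\Theta(\bar K,r,\Delta)$ whenever the first term attains the maximum in (1).

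**Family 2: Splits.** Suppose that the second term attains the maximum in (1). Then $\log\bar K/\log N$ is bounded away from zero. Let $m=k=\lfloor\bar K/2\rfloor$ and $\Delta'=\nu\sqrt{2/r}$. Put $\mu_i=2\Delta'$ for odd $i$, and $\mu_i=0$ for even $i$.

For $i\le k$, let $\theta$ equal $\mu_i-\eta_i\Delta'/2$ on the first half of $[2(i-1)r,2ir)$, and $\mu_i+\eta_i\Delta'/2$ on the second half. Let $\theta=\mu_{k+1}$ on $[2kr,n)$. This last interval has length at least $r$, because $2k\le N-1$.

Each perturbation has squared norm $\Delta'^2r/2=\nu^2$. The signal has $K=k+|\eta|\le\bar K$ change-points, with spacing at least $r$ and heights at least $\Delta'$. Finally,

$$\Delta'\sqrt r=\sqrt2\,\nu\ge(1-\epsilon/2)\,4\sqrt{\log k},$$

so the family is contained in $\Theta(\bar K,r,\Delta)$ for large $N$.

In both families, $K$ determines $|\eta|$. Lemma 3 gives both statements of the theorem. ∎

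### A.6 Computation

After computing the partial sums of $y$, each statistic costs $O(1)$ operations. By Lemma 2, there are at most $4nM^{17}$ local probes, and at most $M^{10}$ pairs are attached to each point.

Fix $\kappa$. A *node* is a couple $(u,z)$, where $u\in\{0,\dots,n\}$ and $z\le q(\kappa)$ is either zero or the statistic of a pair attached to $u$. We associate two numbers with each node.

- $\lambda(u,z)$ is the smallest $s\ge0$ such that $[s,u)$ contains no local probe violating (T1) and no pair attached to $u$ with $S_y>z$.
- $\rho(u,z)$ is the largest $s\le n$ such that $[u,s)$ contains no pair attached to $u$ with $S_y^2>q(\kappa)^2-z^2$.

All these numbers are obtained in $nM^{O(1)}$ operations, using a running maximum for the condition on local probes.

Draw an edge from $(u,z)$ to $(u',z')$ when $\lambda(u',z')\le u<u'\le\rho(u,z)$. A candidate is $\kappa$-accepted if and only if its endpoints are the positions along a path from $0$ to $n$. Indeed, an accepted candidate gives a path with $z=L_u$. Conversely, along a path, (T1) holds and $L_u^2+R_u^2\le z^2+(q(\kappa)^2-z^2)$.

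To find a shortest path, sweep the positions from left to right. At position $u'$, keep the earlier nodes with $\rho\ge u'$ in a range-minimum tree ordered by position. Each node needs one query, one insertion and one deletion. There are $O(\log n)$ values of $\kappa$, so the total cost is $nM^{O(1)}\log^2n$.
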